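\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\hR}{\hat R}

\title{Size Ramsey numbers of trees versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size Ramsey number $\hR(F,H)$ is the least number of edges in a graph which contains a red $F$ or a blue $H$ however its edges are colored red and blue. Chv\'atal found the least number of \emph{vertices} in such a graph when $F$ is a tree and $H$ is a clique. The corresponding problem for edges goes back to 1978, when Erd\H{o}s, Faudree, Rousseau, and Schelp considered it for stars. We solve it up to an absolute constant factor for all large trees of any given maximum degree. If $m\geq 3$, and $T$ is a tree with maximum degree $\Delta$ and $n\geq n_0(m,\Delta)$ vertices, then $\hR(T,K_m)=\Theta\big(m^2n(\Delta+\log m)\big)$. We also show that $\hR(P_n,K_m)=\Theta(m^2n\log m)$ for all $n\geq m\geq 3$, and that $\hR(T,H)=\Theta(n\Delta)$ for all trees $T$ and every fixed non-bipartite graph $H$.
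\end{abstract}

\section{Introduction}
For graphs $G$, $F$, and $H$, write $G\to(F,H)$ if no red-blue coloring of the edges of $G$ avoids both a red $F$ and a blue $H$. The Ramsey number $R(F,H)$ is the least number of vertices in such a graph $G$, and the \emph{size Ramsey number} $\hR(F,H)$ is the least number of edges. Chv\'atal~\cite{Ch} proved that $R(T,K_m)=(m-1)(n-1)+1$ for every $n$-vertex tree $T$, so a complete graph shows that $\hR(T,K_m)\leq m^2n^2/2$. In the other direction, if $F$ is connected, has $n\geq 2$ vertices and maximum degree $\Delta$, and $\chi(H)=m\geq 3$, then
\begin{equation}\label{EasyBound}
\hR(F,H)\geq m^2n\Delta/64.
\end{equation}
Indeed, let $a=\lfloor (m-1)/2\rfloor\geq m/4$, and let $G$ have at most $a^2\Delta(n-1)/2$ edges. The vertices of degree at least $a\Delta$ can be split into $a$ parts of size at most $n-1$. Following Lov\'asz~\cite{Lo}, split the other vertices into $a$ parts with as few edges inside the parts as possible. Each of these parts then induces a graph of maximum degree less than $\Delta$. Color the edges inside the $2a$ parts red and all other edges blue. No part contains $F$, and the blue graph has chromatic number at most $2a<m$.

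Size Ramsey numbers were introduced by Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS}, who wanted to know when one can do substantially better than a complete graph. For trees the diagonal case is well understood. Beck~\cite{B1} proved that $\hR(P_n,P_n)=O(n)$ for the $n$-vertex path $P_n$. Friedman and Pippenger~\cite{FP} extended this to trees of bounded degree, and Haxell and Kohayakawa~\cite{HK} showed that $\hR(T,T)=O(n\Delta)$. Finally, Dellamonica~\cite{De} proved Beck's conjecture~\cite{B2} that $\hR(T,T)=\Theta(n_1\Delta_1+n_2\Delta_2)$, where $n_i$ and $\Delta_i$ are the size and the maximum degree of the $i$th color class of $T$.

Here we consider the size version of Chv\'atal's theorem, that is, the problem of finding the order of magnitude of $\hR(T,K_m)$. Stars were already treated in~\cite{EFRS} and have received much attention since, see~\cite{FS,MOS,P1,P2,Stars}. For them the complete graph is optimal up to a constant factor. At the other extreme, when $m$ and $\Delta$ are both fixed, $\hR(T,K_m)$ is linear in $n$. This follows from a theorem of Clemens et al.~\cite{CJK} for paths, and from a theorem of Kam\v{c}ev, Liebenau, Wood, and Yepremyan~\cite{KLWY} in general. The constants obtained in this way grow at least exponentially with $m$. Versions of Chv\'atal's theorem in random graphs were proved by Moreira~\cite{Mo} and by Ara\'ujo, Moreira, and Pavez-Sign\'e~\cite{AMP}, but these graphs have a superlinear number of edges. To our knowledge, the dependence of $\hR(T,K_m)$ on $m$ was not known even when $T$ is a path. We prove the following theorem, in which, as everywhere below, logarithms are natural.

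\begin{theorem}\label{MainTheorem}
There are absolute constants $c,C>0$ such that the following hold for all $m\geq 3$ and every tree $T$ with $n\geq 3$ vertices and maximum degree $\Delta$.
\begin{enumerate}[(i)]
\item $\hR(T,K_m)\geq c\,m^2n\big(\Delta+\log\min\{m,n\}\big)$. The same is true with any connected graph in place of~$T$.
\item $\hR(T,K_m)\leq C\,m^2n\Delta\log m$.
\item If $n$ is sufficiently large in terms of $m$ and $\Delta$, then $\hR(T,K_m)\leq C\,m^2n(\Delta+\log m)$.
\end{enumerate}
\end{theorem}

\noindent
The bounds in (i) and (iii) match for large $n$, and those in (i) and (ii) match whenever $\Delta$ is bounded and $n\geq m$. Also, every graph $H$ is contained in $K_{|H|}$, so for fixed non-bipartite $H$ part (ii) matches~(\ref{EasyBound}). This gives the following.

\begin{corollary}\label{MainCorollary}
Let $m\geq 3$, and let $T$ be a tree with $n\geq 3$ vertices and maximum degree $\Delta$. If $n\geq n_0(m,\Delta)$, then
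$$\hR(T,K_m)=\Theta\big(m^2n(\Delta+\log m)\big).$$
Moreover, $\hR(P_n,K_m)=\Theta(m^2n\log m)$ for all $n\geq m$. The implied constants in both statements are absolute. For every non-bipartite graph $H$ we have $\hR(T,H)=\Theta(n\Delta)$, with constants depending only on~$H$.
\end{corollary}

Thus, in contrast with Dellamonica's theorem, the shape of the tree matters only through its maximum degree. For large $n$, the simple bound (\ref{EasyBound}) has the right order exactly when $\Delta=\Omega(\log m)$. A similar logarithm appears in the $r$-color size Ramsey number of $P_n$, which is $\Theta(r^2n\log r)$ for large $n$ by results of Krivelevich~\cite{Kr} and of Beke, Li, and Sahasrabudhe~\cite{BLS}. Like the lower bound in~\cite{BLS}, ours gains the logarithm from a random partition which is adapted to the host graph. The construction is different, since we have to control every clique of the host graph and not just a number of edges.

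\section{Proof of the main theorem}
For the lower bound we partition the host graph into small sets so that each clique meets only a few of them. For the upper bounds we use a union of random cliques, and show that its red graph has a locally sparse subgraph of large minimum degree. We first prove three lemmas. Throughout, $|G|$ is the number of vertices of $G$, $N(v)$ is the neighborhood of a vertex $v$, and $N[v]=N(v)\cup\{v\}$.

Each set in our partition will consist of vertices whose neighborhoods miss a random set. The vertices of a large clique have many common neighbors, and so they tend to fall into the same sets. There may be too many cliques for a union bound, so we group them using small fingerprints, in the manner of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{LemmaPartition}
Let $k,n,x$ be integers such that $s=\min\{k,n\}$ is larger than some absolute constant and $8\leq x\leq (\log s)^2$. Let $G$ be a graph with $|G|\leq xkn$ in which
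$$|N[v]|\leq D:=\frac{k\log s}{100\log x}$$
for every vertex $v$. Then $V(G)$ can be partitioned into sets of size less than $n$ so that every clique of $G$ meets fewer than $2k$ of them.
\end{lemma}
\begin{proof}
Let $\rho=10(\log x)/k$, $\pi=1/(x^3k)$, and $q=x^4k$. We have $\rho\leq 1/2$, and so $(1-\rho)^{-D}\leq e^{2\rho D}=s^{1/5}$. We perform $q$ independent rounds. In round $i$, form a set $A_i$ by taking each vertex independently with probability $\rho$. Then put each vertex $v$ with $N[v]\cap A_i=\emptyset$ into a set $S_i$, independently with probability $\pi(1-\rho)^{-|N[v]|}\leq 1$. Thus $\Pr(v\in S_i)=\pi$ for every $v$. Let $i(v)$ be the first round in which $v\in S_i$, if there is one.

Let $\mathcal U_v$ be the family of all sets of size at least $k$ which have the form $N[v]\cap\bigcap_{z\in Z}N[z]$ with $Z\subseteq N(v)$ and $|Z|\leq D/k^{1/4}$. Since $D\leq k\log k$, we have $|\mathcal U_v|\leq D^{D/k^{1/4}}\leq e^{k/2}$. Say that round $i$ is \emph{dangerous} for a set $U$ if some $u\in U$ satisfies both $|U\setminus N[u]|\leq k^{1/4}$ and $N[u]\cap A_i=\emptyset$. We \emph{discard} a vertex $v$ if at least one of the following happens.
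\begin{enumerate}[(a)]
\item $v$ lies in none of the sets $S_i$.
\item $|S_{i(v)}|\geq n$.
\item For some $U\in\mathcal U_v$, at least $k$ rounds are dangerous for $U$.
\end{enumerate}

The probability of (a) is $(1-\pi)^q\leq e^{-x}\leq x^{-2}$. For (b), let $c_u=|N[u]\cap N[v]|$, so that $c_u\leq D$ and $\sum_u c_u\leq D^2$. For $u\neq v$, convexity gives
$$\Pr(u\in S_i\mid v\in S_i)=\pi(1-\rho)^{-c_u}\leq \pi\Big(1+\frac{c_u}{D}\,s^{1/5}\Big).$$
It follows that
$$\mathbb E\big(|S_i| \,\big|\, v\in S_i\big)\leq 1+\pi|G|+\pi Ds^{1/5}\leq 1+\frac n{x^2}+s^{1/5}\log s\leq \frac{2n}{x^2}.$$
The rounds are independent, so the same bound holds if we condition on $i(v)=i$. By Markov's inequality, (b) has probability at most $2x^{-2}$.

For (c), fix $U\in \mathcal U_v$ and recall that $k\leq |U|\leq D$. If round $i$ is dangerous for $U$, then either $|A_i\cap U|\leq 1$, or $A_i$ contains two vertices of one of the sets $U\setminus N[u]$ with $u\in U$ and $|U\setminus N[u]|\leq k^{1/4}$. The probability of this is at most
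$$(1+2k\rho)e^{-k\rho}+Dk^{1/2}\rho^2=\frac{1+20\log x}{x^{10}}+\frac{\log s\,\log x}{k^{1/2}}\leq \frac1{10x^4}.$$
Hence there are at least $k$ dangerous rounds with probability at most $\binom qk(10x^4)^{-k}\leq (e/10)^k\leq e^{-k}$, and (c) has probability at most $e^{-k/2}\leq x^{-2}$.

We can therefore fix an outcome in which at most $4|G|/x^2\leq k(n-1)$ vertices are discarded. Split these into at most $k$ sets of size less than $n$, and group the other vertices according to the value of $i(v)$. By (b), these groups also have size less than $n$.

It remains to rule out a clique $Q$ of $k$ undiscarded vertices with distinct values of $i(\cdot)$. Given such a clique, pick $v\in Q$ and set $U=N[v]$. As long as some $z\in Q$ has $|U\setminus N[z]|>k^{1/4}$, replace $U$ by $U\cap N[z]$. This process stops after at most $D/k^{1/4}$ steps, and $U$ contains $Q$ throughout. So the final set $U$ belongs to $\mathcal U_v$, and round $i(u)$ is dangerous for $U$ for each of the $k$ vertices $u\in Q$. But then $v$ was discarded, a contradiction.
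\end{proof}

Next we need the extension technique of Friedman and Pippenger~\cite{FP}, as refined by Haxell~\cite{Ha}. Let $b$ and $s$ be positive integers, and suppose that each element $x$ of a finite set $V$ is assigned a set $\Gamma(x)\subseteq V$. Write $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$. A \emph{$\Gamma$-forest} is a rooted forest $F$ with vertices in $V$ in which the children of each vertex $x$ lie in $\Gamma(x)$. Let $c_F(x)$ be the number of children of $x$, with $c_F(x)=0$ for $x\notin V(F)$. We call $F$ \emph{safe} if
$$\sigma(X):=|\Gamma(X)\setminus V(F)|-\sum_{x\in X}\big(b-c_F(x)\big)\geq 0\quad\text{for all $X\subseteq V$ with $|X|\leq 2s$.}$$
The argument for the next lemma is the standard one. We give it because we need this particular form.

\begin{lemma}\label{LemmaExtension}
Let $F$ be a safe $\Gamma$-forest, and suppose that $|\Gamma(X)|>b|X|+|F|$ whenever $s<|X|\leq 2s$.
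\begin{enumerate}[(i)]
\item Any vertex $v$ of $F$ with fewer than $b$ children can be given a new child so that the forest remains safe.
\item There is a set $X_0$ with $|X_0|\leq s$ such that the forest remains safe when any one element of $V\setminus(V(F)\cup\Gamma(X_0))$ is added as a new root.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $X$ \emph{tight} if $|X|\leq 2s$ and $\sigma(X)=0$. The empty set is tight, and by assumption tight sets have size at most $s$. Since $\sigma(X\cup Y)+\sigma(X\cap Y)\leq\sigma(X)+\sigma(Y)$, the union of two tight sets is tight. Let $X_0$ be the union of all tight sets. Adding a root $y$ lowers $\sigma(X)$ by one if $y\in\Gamma(X)$ and leaves it unchanged otherwise, which proves (ii).

For (i), let $X_1$ be the union of all tight sets which do not contain $v$. As $\sigma(X_1\cup\{v\})\geq 0=\sigma(X_1)$ and $c_F(v)<b$, there is some $y\in\Gamma(v)\setminus(V(F)\cup\Gamma(X_1))$. Making $y$ a child of $v$ lowers $\sigma(X)$ only if $v\notin X$ and $y\in\Gamma(X)$, and then only by one. No such set $X$ is tight.
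\end{proof}

Lemma~\ref{LemmaExtension} is enough for part (ii) of the theorem. In part (iii) we will only know that sets of size up to $\delta n$ expand well, where $\delta$ is very small. The following lemma shows that a much weaker condition on larger sets suffices.

\begin{lemma}\label{LemmaEmbedding}
Let $\Delta\geq 2$ and $d\geq 25\Delta$ be integers, let $\delta>0$, and let $n$ be sufficiently large in terms of $\Delta$, $d$, and $\delta$. Let $G$ be a graph with $0<|G|\leq e^{d/2}n$ and minimum degree at least $18d$ such that
\begin{enumerate}[(S1)]
\item every set of $x\leq 10n$ vertices spans at most $dx/10$ edges, and
\item every set of $x\leq\delta n$ vertices spans at most $2x$ edges.
\end{enumerate}
Then $G$ contains every $n$-vertex tree $T$ with maximum degree at most $\Delta$.
\end{lemma}
\begin{proof}
We may assume that $\delta\leq 1/d$. In this proof, asymptotic notation refers to $n\to\infty$ with $\Delta,d,\delta$ fixed. Set $b=4\Delta$ and $s=\lfloor\delta n/(10\Delta)\rfloor$. Let $\Phi(B)$ denote the set of vertices with at least $d$ neighbors in $B$. The following claim uses only (S1) and (S2), so it also holds in every subgraph of $G$.

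\begin{claim}\label{ClaimSparse}
\begin{enumerate}[(a)]
\item If $|B|\leq 6n$, then $|\Phi(B)|\leq |B|/2$. If $|B|\leq \delta n/2$, then $|\Phi(B)|\leq |B|/(2\Delta)$.
\item Every set $Z$ with $|Z|\leq 3n$ is contained in a set $Z^*$ with $|Z^*|\leq 2|Z|$ and $\Phi(Z^*)\subseteq Z^*$.
\item If $|X|\leq 2s$ and each $x\in X$ is assigned a set $\Gamma(x)$ of $d$ of its neighbors, then $|\Gamma(X)|\geq (b+1)|X|$.
\end{enumerate}
\end{claim}
\begin{proof}
For $X\subseteq\Phi(B)$, the set $X\cup B$ spans at least $d|X|/2$ edges. If $|X|=\lfloor|B|/2\rfloor+1$, then $|X\cup B|\leq\min\{3|X|,10n\}$, contradicting (S1). So $|\Phi(B)|\leq|B|/2$. If $|B|\leq\delta n/2$, then (S2) now gives $d|\Phi(B)|/2\leq 3|B|$, which completes (a). For (b), start from $Z$ and keep adding vertices with at least $d$ neighbors in the current set. If $Z\neq\emptyset$ and this went on for $|Z|$ steps, we would get $2|Z|$ vertices spanning at least $d|Z|$ edges, contradicting (S1). If (c) fails, then $X\cup\Gamma(X)$ has at most $5\Delta|X|\leq\delta n$ vertices and spans at least $d|X|/2>10\Delta|X|$ edges, contradicting (S2).
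\end{proof}

Assign each vertex of $G$ independently and uniformly to one of three sets $V_1,V_2,V_3$. By Chernoff's inequality, a given vertex has fewer than $3d$ neighbors in some $V_i$ with probability at most $3e^{-3d/4}\leq e^{-d/2}$. Fix an outcome in which the set $Z$ of such vertices has size at most $n$, and delete $Z^*$ from $G$. Some vertices remain, since (S1) and the minimum degree force $|G|>10n$. From now on $G$ denotes the remaining graph, in which every vertex has more than $2d$ neighbors in each of $V_1,V_2,V_3$.

We will embed $T$ in small pieces. Each piece starts in $V_1$, passes through $V_2$, and then continues in an unused part of $V_3$. Let $h$ be the largest integer with $b^h\leq n/\log^3n$, and set
$$t=(3\Delta)^h,\qquad k_1=\lceil\log_2(24/\delta)\rceil,\qquad k_2=\Big\lceil\frac{\log(4n/t)}{\log(2\Delta)}\Big\rceil,\qquad k=k_1+k_2.$$
Then $h=\Theta(\log n)$, $k=O(\log n)$, and $t=o(n)$. Also $\Delta^k=O(n/t)=O\big((4/3)^h\log^3n\big)$, so
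\begin{equation}\label{SmallTops}
\Delta^{h+k}\log^2n=O\big(t\,(4/9)^h\log^5n\big)=o(t).
\end{equation}

Root $T$ arbitrarily. We can mark at most $\log n$ vertices whose removal leaves components of size at most $n/\log n$, by repeatedly marking a lowest vertex whose subtree has more than $n/\log n$ vertices and cutting off this subtree. Mark also the root, and then the lowest common ancestor of every two marked vertices. The last step at most doubles their number. The edges of $T$ are partitioned into \emph{pieces}, the maximal subtrees in which marked vertices occur only as leaves. The top vertex of a piece is marked, and we measure depth in the piece from this vertex. Since the marked set is closed under taking lowest common ancestors, a piece contains at most one other marked vertex, which we call its \emph{exit}. Whenever an exit has depth less than $h+k+3$, mark the whole path from the top of the piece to the exit. This breaks the piece into single edges and pieces with no exit. We end up with $O(\log^2n)$ pieces of size $o(n)$, and every exit has depth either $1$ or at least $h+k+3$.

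For each $x\in V_1$ fix a set $\Gamma(x)$ of $d$ neighbors of $x$ in $V_1$. We embed the pieces one at a time, from the root downwards, and maintain a safe $\Gamma$-forest $F$ in $V_1$ with the following properties.
\begin{itemize}
\item $F$ contains all the used vertices of $V_1$, and these include the images of all the marked vertices embedded so far.
\item The image of a marked vertex $r$ has exactly one child in $F$ for each embedded piece with top vertex $r$, and no other children. In particular it has fewer than $b$ children.
\item Each piece adds $O(b^h)$ vertices to $F$ and uses $O(\Delta^{h+k})$ vertices of $V_2$.
\end{itemize}
The last property gives $|F|=O(n/\log n)<s$, so by Claim~\ref{ClaimSparse}(c) we can always apply Lemma~\ref{LemmaExtension} to $F$. By (\ref{SmallTops}), it also shows that the set $W$ of used vertices of $V_2$ always has size $o(t)$. To begin, map the root of $T$ to any vertex of $V_1$ and let $F$ consist of this vertex. This forest is safe by Claim~\ref{ClaimSparse}(c).

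Let $P$ be the next piece. Use Lemma~\ref{LemmaExtension}(i) to give the image of its top vertex a new child $w$ in $F$. If $P$ is a single edge, map its lower end to $w$, and we are done with $P$. Otherwise, use Lemma~\ref{LemmaExtension}(i) repeatedly to add to $F$ a complete $b$-ary tree $J$ of height $h$ with root $w$. Let $X_0$ be given by Lemma~\ref{LemmaExtension}(ii) for the enlarged forest $F$. Let $Z$ now be the union of $V(F)$, $\Gamma(X_0)$, and the set of all used vertices, so that $|Z|\leq s+ds+n\leq 3n$. Define
$$B_0=Z^*\qquad\text{and}\qquad B_i=W\cup\Phi(B_{i-1})\quad\text{for } i=1,\dots,k.$$
By Claim~\ref{ClaimSparse}(a) and induction, $|B_i|\leq 6n$ and $|B_i|\leq 6n2^{-i}+2|W|$ for all $i$. In particular $|B_i|\leq\delta n/2$ for $i\geq k_1$. The second half of Claim~\ref{ClaimSparse}(a) therefore applies to the last $k_2$ steps, and
$$|B_k|\leq n(2\Delta)^{-k_2}+2|W|<t=(3\Delta)^h.$$

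It follows that $J$ contains a complete $\Delta$-ary tree of height $h$ with root $w$ and no leaf in $B_k$. Indeed, fewer than $3\Delta$ of the $4\Delta$ children of $w$ have at least $(3\Delta)^{h-1}$ leaves from $B_k$ in their subtrees, and we can apply induction on the height to $\Delta$ of the other children. Embed the vertices of $P$ of depths $1,\dots,h+1$ into this $\Delta$-ary tree. Let $L$ be the image of the vertices of depth $h+1$, so that $L\subseteq V_1\setminus B_k$.

Let $V'$ be the set of vertices lying outside at least one of $B_0,\dots,B_k$. The \emph{level} of $x\in V'$ is the least $i$ with $x\notin B_i$. If $x$ has level $0$, then $x\notin\Phi(B_0)$, and we let $\Gamma'(x)$ be a set of $d$ neighbors of $x$ in $V_3\setminus B_0$. If $x$ has level $i\geq1$, then $x\notin\Phi(B_{i-1})$, and we let $\Gamma'(x)$ be a set of $d$ neighbors of $x$ in $V_2\setminus B_{i-1}$. In both cases $\Gamma'(x)$ consists of unused vertices of $V'\setminus V_1$. In particular it is disjoint from $L$, so by Claim~\ref{ClaimSparse}(c) the $\Gamma'$-forest consisting of the isolated roots $L$ is safe. Since $|P|<s$, Lemma~\ref{LemmaExtension}(i) allows us to grow this forest until all of $P$, apart from its exit, is embedded.

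Along the edges of a $\Gamma'$-forest the level decreases until it reaches $0$, and the children of a vertex of level $0$ lie in $V_3\setminus B_0$. Hence all vertices of depth at least $h+k+2$ have been mapped into $V_3\setminus B_0$, and $P$ uses $O(\Delta^{h+k})$ vertices of $V_2$. If $P$ has an exit, then the image of its parent lies outside $B_0$, and so has a neighbor $y\in V_1\setminus B_0$. Map the exit to $y$ and add $y$ to $F$ as a new root. Since $y\notin V(F)\cup\Gamma(X_0)$, the forest $F$ remains safe. All three properties are preserved, so we can continue until the whole of $T$ is embedded.
\end{proof}

We can now put these lemmas together.

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
We start with part (i). Let $\ell=\log\min\{m,n\}$ and $\varepsilon=10^{-5}$. In view of (\ref{EasyBound}), it is enough to prove a lower bound of $\varepsilon^2m^2n\ell$ when $\ell$ is larger than some absolute constant. Let $G$ have at most $\varepsilon^2m^2n\ell$ edges. We will partition $V(G)$ into sets of size less than $n$ so that every $K_m$ in $G$ has two vertices in the same set. Coloring the edges inside the sets red and all others blue then avoids a blue $K_m$, as well as any red connected graph on $n$ vertices.

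For $j\geq0$ let $D_j=\varepsilon m\ell/4^j$. At most $2\varepsilon mn$ vertices have degree at least $D_0$, and we split them into at most $m/4$ sets of size less than $n$. Let $U_j$ be the set of vertices whose degree is less than $D_j$ and at least $\max\{D_{j+1},m-1\}$. The remaining vertices lie in no $K_m$, and we make them singletons.

Suppose that $U_j\neq\emptyset$. Then $D_j>m-1$, and so $4^j\leq\ell$. We apply Lemma~\ref{LemmaPartition} to $G[U_j]$ with
$$k=k_j=\lfloor m/2^{j+3}\rfloor\qquad\text{and}\qquad x=2^{3j+4}.$$
To check its assumptions, note that $k\geq m/2^{j+4}\geq\sqrt m$. Hence $s=\min\{k,n\}$ satisfies $\log s\geq\ell/2$, and $x\leq16\ell^{3/2}\leq(\log s)^2$. We also have $|U_j|\leq 2e(G)/D_{j+1}\leq 4^jmn\leq xkn$. Finally, $\log x\leq 2^{j+2}$, so
$$\frac{k\log s}{100\log x}\geq\frac{m\ell}{12800\cdot4^j}\geq 2D_j\geq D_j+1.$$
We obtain a partition of $U_j$ in which every clique meets fewer than $2k_j$ sets. Altogether, a copy of $K_m$ meets at most $m/4+\sum_j2k_j\leq 3m/4$ sets, which proves (i).

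For the upper bounds we place cliques on the edges of a random hypergraph. Host graphs of this type are used for example in~\cite{BDS}, and the idea of finding a monochromatic subgraph which is globally dense but locally sparse appears in~\cite{HK,Kr}. Let $\kappa=10^6$, let $\tau$ be a positive integer to be chosen later, and set $N=\kappa mn$ and $M=\kappa\tau n$. Choose sets $Q_1,\dots,Q_M\subseteq[N]$ of size $2m$ independently and uniformly at random, and let $G$ be the union of the complete graphs on these sets. Then
\begin{equation}\label{HostEdges}
e(G)\leq 2\kappa\tau m^2n.
\end{equation}
For $X,Y\subseteq[N]$, not necessarily disjoint, let $\nu_j(X,Y)$ be the largest number of disjoint pairs in $Q_j$ each of which has one vertex in $X$ and the other in $Y$. Let $\nu(X,Y)=\sum_j\nu_j(X,Y)$.

\begin{claim}\label{ClaimHost}
\begin{enumerate}[(a)]
\item For all $X,Y$ and $a>0$ we have $\Pr\big(\nu(X,Y)\geq a\big)\leq\Big(\dfrac{4e\tau|X||Y|}{\kappa na}\Big)^a$.
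\item For every coloring of $G$ with no blue $K_m$, there is a non-empty multigraph $G_0$ of minimum degree at least $\tau/2$ whose edges are red edges of $G$, such that for all $X,Y$ at most $\nu(X,Y)$ edges of $G_0$ have one end in $X$ and the other in $Y$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\lambda=|X||Y|(2m/N)^2$, so that $M\lambda=4\tau|X||Y|/(\kappa n)$. Any $2i$ given vertices lie in $Q_j$ with probability at most $(2m/N)^{2i}$, and so $\Pr(\nu_j(X,Y)\geq i)\leq\lambda^i/i!$. For an integer $a$, summing over all ways of writing $a=i_1+\dots+i_M$ gives $\Pr(\nu(X,Y)\geq a)\leq(M\lambda)^a/a!\leq(eM\lambda/a)^a$. The last expression is at least $1$ for $a\leq eM\lambda$ and decreasing for larger $a$, so the bound holds for all real $a>0$.

For (b), take a maximal red matching in each $Q_j$. The uncovered vertices of $Q_j$ form a blue clique, so the matching has at least $m/2$ edges. Together these matchings form a multigraph on $[N]$ with at least $Mm/2=\tau N/2$ edges. Deleting vertices of degree less than $\tau/2$ one at a time leaves the required $G_0$.
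\end{proof}

To prove (ii), let $\tau=\lceil100\Delta\log m\rceil$ and $s=\lceil n/\Delta\rceil\leq 2n/\Delta$. Fix $1\leq x\leq2s$ and write $y=100n/(\Delta x)\geq25$. By Claim~\ref{ClaimHost}(a), given sets with $|X|=x$ and $|Y|=2\Delta x$ satisfy $\nu(X,Y)\geq\tau x/4$ with probability at most $y^{-\tau x/4}\leq y^{-25\Delta x\log m}$. Since $\kappa m\leq m^{14}\leq y^{5\log m}$, the number of such pairs $X,Y$ is at most
$$\binom N{2\Delta x}^2\leq(\kappa my)^{4\Delta x}\leq y^{24\Delta x\log m}.$$
As $\sum_{x\geq1}25^{-x}<1$, we can choose $G$ so that $\nu(X,Y)<\tau|X|/4$ whenever $1\leq |X|\leq2s$ and $|Y|=2\Delta|X|$.

Take a coloring of $G$ with no blue $K_m$, let $G_0$ be as in Claim~\ref{ClaimHost}(b), and let $\Gamma(v)$ be the neighborhood of $v$ in $G_0$. Every $X\subseteq V(G_0)$ meets at least $\tau|X|/4$ edges of $G_0$, and all of them join $X$ to $\Gamma(X)$. Therefore
\begin{equation}\label{Expansion}
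|\Gamma(X)|\geq2\Delta|X|\quad\text{for all $X\subseteq V(G_0)$ with $|X|\leq2s$.}
\end{equation}
With $b=\Delta$, this shows that a single vertex is a safe forest, and that $|\Gamma(X)|>b|X|+n$ when $s<|X|\leq2s$. By Lemma~\ref{LemmaExtension}(i) we can build a red copy of $T$ one vertex at a time. So $G\to(T,K_m)$, and (ii) follows from (\ref{HostEdges}).

To prove (iii), let $d=25\Delta+\lceil100\log m\rceil$, $\tau=144d$, and $\delta=1/(4e\kappa md^2)$. Fix $1\leq x\leq10n$ and write $y=60n/x\geq6$. By Claim~\ref{ClaimHost}(a), the probability that some set $X$ of size $x$ has $\nu(X,X)\geq dx/10$ is at most
$$\binom Nx\Big(\frac{5760ex}{\kappa n}\Big)^{dx/10}\leq\big(\kappa m\,y^{1-d/10}\big)^x\leq\big(m^{14}\,6^{-4-10\log m}\big)^x\leq4^{-x}.$$
Similarly, for $1\leq x\leq\delta n$, the probability that some set $X$ of size $x$ has $\nu(X,X)\geq2x$ is at most
$$\binom Nx\Big(\frac{dx}n\Big)^{2x}\leq\Big(\frac{e\kappa md^2x}n\Big)^x\leq4^{-x}.$$
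These probabilities add up to at most $2/3$, so we can choose $G$ so that none of these events occurs.

Take a coloring of $G$ with no blue $K_m$, and let $G_0$ be as in Claim~\ref{ClaimHost}(b). Then $G_0$ satisfies (S1) and (S2), even when edges are counted with multiplicity. For large $n$ we have $\delta n\geq2$, so by (S2) no edge has multiplicity more than $4$. The simple graph underlying $G_0$ therefore has minimum degree at least $\tau/8=18d$, and it has at most $\kappa mn\leq e^{d/2}n$ vertices. By Lemma~\ref{LemmaEmbedding} it contains $T$, provided that $n$ is large in terms of $m$ and $\Delta$. So $G\to(T,K_m)$, and (iii) follows from (\ref{HostEdges}).
\end{proof}

\section{Concluding remarks}
When $n$ is not large compared with $m$ and $\Delta$, our upper and lower bounds can differ by a factor of order up to $\log m$. We do not know whether the assumption on $n$ in Theorem~\ref{MainTheorem}(iii) is necessary. For paths the only remaining range is $n=m^{o(1)}$. Here part (ii) and the complete graph give $\hR(P_n,K_m)=O(m^2n\min\{n,\log m\})$, and it would be interesting to decide whether this is sharp.

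Our proof also applies to long cycles. P\'osa's lemma~\cite{Po}, in the form given by Brandt, Broersma, Diestel, and Kriesell~\cite{BBDK} (see also~\cite[Lemma 2.1]{PS}), shows that every graph of minimum degree at least $2$ has a non-empty vertex set $S$ which lies on a cycle and has at most $2|S|$ neighbors outside $S$. In a graph satisfying (\ref{Expansion}) with $\Delta=2$, such a set must have more than $n$ vertices. The colorings in our lower bound have no red component on $n$ or more vertices. Hence, for $n\geq m\geq3$, the least number of edges needed to force a blue $K_m$ or a red cycle of length at least $n$ is $\Theta(m^2n\log m)$. We leave open whether $\hR(C_n,K_m)$ has the same order.

Finally, Corollary~\ref{MainCorollary} determines the order of $\hR(T,H)$ for every fixed non-bipartite $H$, but gives the dependence on $H$ only for cliques. A natural next case is that of complete multipartite graphs with large parts.

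\end{document}
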